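\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\agg}{\mathrm{agg}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\allowdisplaybreaks

\title{The Optimal Remainder in Structure-Blind Signal Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovsky, Harchaoui, Juditsky and Nemirovski proved that a filter fitted by least squares, under a bound $\varrho$ on the $\ell_1$-norm of its spectrum, denoises a signal almost as well as the best such filter. Their exact oracle inequality requires the signal to lie within $\varkappa$ noise units of a shift-invariant subspace of dimension $s$. At confidence $1-\alpha$, its squared remainder is of order $s+\varrho\varkappa\sqrt{\ln(1/\alpha)}+\varrho\ln(n/\alpha)$. For the same estimator we reduce this to $s+(\varrho\varkappa)^{2/3}+\varrho\ln(en/\varrho)+\ln(1/\alpha)$. We then determine the smallest remainder that any estimator can achieve, up to an absolute constant, for all $n,s,\varkappa,\varrho$ and all $\alpha\le1/10$. In particular, the exponent $2/3$ is optimal. Our bound comes from an oracle inequality valid for every signal, in which the remainder depends on the singular values of a Toeplitz matrix. The same bound is attained by convex optimization without knowledge of $\varrho$, $s$, $\varkappa$ or $\alpha$.
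\end{abstract}

\section{Introduction}
Let $(x_t)_{t\in\Z}$ be an unknown complex sequence, of which we see the noisy samples
\begin{equation}\label{eq:model}
y_\tau=x_\tau+\sigma\zeta_\tau,\qquad -n\le\tau\le n.
\end{equation}
The real and imaginary parts of the $\zeta_\tau$ are independent $\mathcal N(0,1)$ variables. We wish to estimate $x_0,\dots,x_n$ in the Euclidean norm, and we put $N=n+1$.

A linear filter $\varphi$ estimates $x_t$ by $\sum_{\tau=0}^n\varphi_\tau y_{t-\tau}$. Which filter is good depends on the signal. Juditsky and Nemirovski \cite{JN09} and Harchaoui et al.\ \cite{HJNO15} showed that a good filter can be learned from the data by convex optimization, if the search is confined to filters whose spectrum has a moderate $\ell_1$-norm $\varrho(\varphi)$. Ostrovsky, Harchaoui, Juditsky and Nemirovski \cite{OHJN16} introduced the least-squares version of this method. Their main result \cite[Theorem 2.1]{OHJN16} concerns signals within distance $\sigma\varkappa$ of an unknown shift-invariant subspace of dimension $s$. It says that, with probability $1-\alpha$, the loss of the fitted filter exceeds that of any fixed filter with $\varrho(\varphi)\le\bar\varrho$ by at most $C\sigma$ times the square root of
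\begin{equation}\label{eq:old}
s+\bar\varrho\,\varkappa\sqrt{\ln(1/\alpha)}+\bar\varrho\ln(n/\alpha).
\end{equation}

The sequel \cite{HJNO18} obtains the same remainder for two-sided filters. When the norm $\varrho$ of the oracle filter is unknown, it gives a penalized estimator with squared remainder $\varrho^2(1+\varkappa)+s$, up to logarithms. Ostrovskii \cite{O24} treats the case $\varkappa=0$. Using two-sided filters and an additional $\ell_\infty$-constraint, he bounds the squared loss by $C\sigma^2(s\ln(en)+\ln(1/\alpha))\ln^2(es)$; this is a risk bound, with no comparison to the best filter. To our knowledge, \eqref{eq:old} is the best published remainder in an exact oracle inequality for this problem, and its optimality has not been examined.

Our contributions are as follows.
\begin{itemize}
\item For the estimator of \cite{OHJN16} and $1\le\bar\varrho\le N$, we replace \eqref{eq:old} by
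\begin{equation}\label{eq:new}
s+(\bar\varrho\varkappa)^{2/3}+\bar\varrho\ln(eN/\bar\varrho)+\ln(1/\alpha).
\end{equation}
This is a special case of an inequality that needs no assumption on the signal. It compares squared losses, and the competing filter may be chosen in hindsight (Section~\ref{sec:con}).
\item We construct a tractable estimator that has this remainder for all $\bar\varrho$ at once and needs to know only $\sigma$ (Section~\ref{sec:pen}).
\item We find the smallest remainder achievable by any estimator, up to an absolute constant, over the whole range of $n,s,\varkappa,\bar\varrho$ (Section~\ref{sec:opt}). Each of the four terms of \eqref{eq:new} is needed.
\end{itemize}

We first fix notation.
\paragraph{Filters}
We write $\C(\Z)$ for the space of two-sided complex sequences, $x_k^l=(x_k,\dots,x_l)$, and $\|x\|_{n,2}=\|x_0^n\|_2$. The shift is $[\Delta x]_t=x_{t-1}$ and the convolution is $[\varphi*y]_t=\sum_\tau\varphi_\tau y_{t-\tau}$. A \emph{filter} is a sequence supported on $\{0,\dots,n\}$, and $\varphi(z)=\sum_\tau\varphi_\tau z^\tau$.

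\paragraph{Discrete Fourier transform}
With $\omega=e^{2\pi\imath/N}$, the \emph{norm} of a filter is
\[
\varrho(\varphi)=\sum_{k=0}^n|\varphi(\omega^k)|.
\]
In the notation of \cite{OHJN16}, this is $\sqrt{n+1}\,\|\varphi\|^*_{n,1}$. The moving average has norm $1$ and the identity filter has norm $N$. We also put
\[
L(r)=r\ln(eN/r)\quad(0<r\le N),\qquad L(r)=N\quad(r\ge N),\qquad L(0)=0.
\]
This function is concave, and strictly increasing on $[0,N]$. It satisfies $\min\{r,N\}\le L(r)\le N$ and $L(ar)\le aL(r)$ for $a\ge1$. The letters $c,C,C'$ denote positive absolute constants, which may change from line to line.

\section{Oracle inequality for constrained recovery}\label{sec:con}
The \emph{constrained recovery} of \cite{OHJN16} is $\wh x_\con=\wh\varphi*y$, where $\wh\varphi$ is any solution of
\begin{equation}\label{eq:con}
\min_\varphi\big\{\|y-\varphi*y\|_{n,2}:\ \varrho(\varphi)\le\bar\varrho\big\}.
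\end{equation}
It was analyzed there under the following hypothesis.

\paragraph{Assumption A}
{\em There is a subspace $\cS\subset\C(\Z)$ with $\Delta\cS=\cS$, of dimension $s$, $1\le s\le N$, such that $x=x^\cS+\varepsilon$ with $x^\cS\in\cS$ and $\|\Delta^\tau\varepsilon\|_{n,2}\le\sigma\varkappa$ for $0\le\tau\le n$.}

\paragraph{Effective dimension}
We work instead with a quantity that is defined for every signal. Let $T(x)=(x_{t-\tau})_{0\le t,\tau\le n}$. Let $\mu_1(x)\ge\dots\ge\mu_N(x)$ be the singular values of $T(x)/(\sigma\sqrt N)$, and put $\mu_j(x)=0$ for $j>N$. For $\varrho\ge1$, call an integer $k\ge1$ \emph{admissible} for $(x,\varrho)$ if
\begin{equation}\label{eq:adm}
\varrho^2\mu_j^2(x)\ln(ej/k)\le k^2\qquad\text{for all }j>k.
\end{equation}
The \emph{effective dimension} $d(x,\varrho)$ is the smallest admissible integer. It is at most $N$. Under Assumption~A the matrix $T(x)$ is close to a matrix of rank $s$, which gives the following bound (see Appendix~\ref{app:prelim}).

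\begin{lemma}\label{lem:dA}
Under Assumption A, $d(x,\varrho)\le2s+2(\varrho\varkappa)^{2/3}$ for all $\varrho\ge1$.
\end{lemma}

Our remainders are expressed through
\[
R(x,\varrho)=d(x,\varrho)+L(\varrho)\le 2N.
\]
The theorems of this section and the next are proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{th:con}
Let $x\in\C(\Z)$ be arbitrary, $\bar\varrho\ge1$ and $0<\alpha\le1$. With probability at least $1-\alpha$,
\[
\|x-\wh x_\con\|_{n,2}^2\le\min_{\varrho(\varphi)\le\bar\varrho}\|x-\varphi*y\|_{n,2}^2+C\sigma^2\big[R(x,\bar\varrho)+\ln(1/\alpha)\big].
\]
\end{theorem}

Applying Lemma~\ref{lem:dA} and taking square roots, we obtain a statement in the form of \cite[Theorem 2.1]{OHJN16}.

\begin{corollary}\label{cor:con}
Let Assumption A hold. With probability at least $1-\alpha$, all filters $\varphi^o$ with $\varrho(\varphi^o)\le\bar\varrho$ satisfy
\[
\|x-\wh x_\con\|_{n,2}\le\|x-\varphi^o*y\|_{n,2}+C\sigma\sqrt{\min\big\{N,\ s+(\bar\varrho\varkappa)^{2/3}+L(\bar\varrho)\big\}+\ln(1/\alpha)}.
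\]
\end{corollary}

\paragraph{The price of adaptation}
For $n\ge1$ and $\alpha\le1/2$, the quantity under the root is at most a constant times \eqref{eq:old}. The confidence term no longer multiplies $\bar\varrho$ or $\varkappa$, and the gain in $\bar\varrho\varkappa$ is polynomial. In \eqref{eq:old}, at fixed $\alpha$, the approximation error outweighs the last term once $\varkappa\gg\ln n$. In \eqref{eq:new} it costs nothing as long as $\varkappa^2\le\bar\varrho\ln^3(eN/\bar\varrho)$.

For example, suppose that squared bias and dimension are balanced, $\varkappa^2\asymp s$, and that $\bar\varrho\asymp s$. At fixed $\alpha$, the bound \eqref{eq:old} is then of order $s^{3/2}+s\ln n$, while \eqref{eq:new} is of order $s\ln(eN/s)$.

\section{Oracle inequalities for penalized and aggregated recoveries}\label{sec:pen}
The norm of a good filter is rarely known. The \emph{penalized recovery} of \cite{OHJN16} is $\wh x_\pen=\wh\varphi*y$, where $\wh\varphi$ minimizes $\|y-\varphi*y\|_{n,2}^2+\lambda\varrho(\varphi)$ over all filters. The bound of \cite[Theorem 3.1]{OHJN16} involves the random norm $\varrho(\wh\varphi)$, unless $\varkappa$ is at most logarithmic. The next result has no such restriction.

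\begin{theorem}\label{th:pen}
Let Assumption A hold, $0<\alpha\le1$, and $\lambda\ge C'\sigma^2\ln(eN)$. With probability at least $1-\alpha$, every filter $\varphi$ satisfies
\[
\|x-\wh x_\pen\|_{n,2}^2\le\|x-\varphi*y\|_{n,2}^2+\lambda\big(1+2\varrho(\varphi)\big)+C\sigma^2\big[s+(\sigma^2\varkappa/\lambda)^2+\ln(1/\alpha)\big].
\]
\end{theorem}

The best $\lambda$ here still depends on $\varkappa$ and on the norm of the oracle. This dependence can be removed, because $R(y,\varrho)$ is observable and turns out to be of the same order as $R(x,\varrho)$.

Let $J=\lceil\log_2N\rceil$, and let $\wh x_j$ be the constrained recovery with $\bar\varrho=2^j$, for $0\le j\le J$. We combine these by $Q$-aggregation \cite{DRZ12,B18}. Put $p_j=\nu\sigma^2R(y,2^j)$, and let $\wh\theta$ minimize
\begin{equation}\label{eq:Q}
Q(\theta)=\frac12\Big\|y-\sum_j\theta_j\wh x_j\Big\|_{n,2}^2+\frac12\sum_j\theta_j\|y-\wh x_j\|_{n,2}^2+\sum_j\theta_jp_j
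\end{equation}
over probability vectors $\theta$. The \emph{aggregated recovery} $\wh x_\agg=\sum_j\wh\theta_j\wh x_j$ is again the convolution of $y$ with a filter. Computing it takes $J+1$ problems \eqref{eq:con}, the singular values of $T(y)$, and a convex quadratic program in $J+1$ variables.

\begin{theorem}\label{th:agg}
There is an absolute constant $\nu$ for which the following holds. Let $x\in\C(\Z)$ be arbitrary and $0<\alpha\le1$. With probability at least $1-\alpha$, simultaneously for all $\varrho\ge1$,
\[
\|x-\wh x_\agg\|_{n,2}^2\le\min_{\varrho(\varphi)\le\varrho}\|x-\varphi*y\|_{n,2}^2+C\sigma^2\big[R(x,\varrho)+\ln(1/\alpha)\big].
\]
\end{theorem}

Thus not knowing the norm of the oracle costs only a constant factor in the remainder.

\section{The optimal remainder}\label{sec:opt}
Fix $n$, $\sigma$, $1\le s\le N$, $\varkappa\ge0$, $\varrho\ge1$ and $\alpha$. Let $\Psi$ be the infimum of those $r\ge0$ for which some estimator $\wh x=\wh x(y_{-n}^n)$ satisfies
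\begin{equation}\label{eq:valid}
\Prob_x\big\{\|x-\wh x\|_{n,2}\le\|x-\varphi^o*y\|_{n,2}+\sigma r\big\}\ge1-\alpha
\end{equation}
for every $x$ obeying Assumption A and every fixed filter with $\varrho(\varphi^o)\le\varrho$. The estimator may use all the parameters, and need not be a convolution. So $\sigma\Psi$ is the best remainder that any version of \cite[Theorem 2.1]{OHJN16} could have.

\begin{theorem}\label{th:opt}
For all $n,s,\varkappa,\varrho$ as above and all $0<\alpha\le1/10$,
\begin{equation}\label{eq:opt}
\Psi^2\asymp\min\big\{N,\ \ s+(\varrho\varkappa)^{2/3}+L(\varrho),\ \ L(s)+\varkappa^2\big\}+\ln(1/\alpha),
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between two positive absolute constants. If
\begin{equation}\label{eq:range}
L(\varrho)\le L(s)+\varkappa^2,
\end{equation}
then this order is attained by $\wh x_\con$ with $\bar\varrho=\varrho$, and by $\wh x_\agg$.
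\end{theorem}

The proof is in Appendix~\ref{app:lower}. If \eqref{eq:range} fails, the minimum equals $L(s)+\varkappa^2$, and the oracle plays no role. In that case least squares over the union of all $s$-dimensional shift-invariant subspaces has its entire squared loss bounded by $C\sigma^2$ times \eqref{eq:opt}. We derive this from classical volume estimates in order to complete the formula; we do not claim that this last estimator is tractable.

\section{Discussion}
\paragraph{The exponent $2/3$}
Here is an informal account of the lower bound. Suppose that the signal contains a pulse of width $n/D$ and norm $\sigma\varkappa$ at time $-n/2$, outside the window to be recovered. A filter can place $D$ echoes of this pulse in $[0,n]$, with arbitrary amplitudes. Echoes at the noise level require a filter of norm about $D^{3/2}/\varkappa$, and this filter lets through little noise when $D\ll\varkappa^2$. If the signal on $[0,n]$ consists of such echoes, the oracle reproduces them almost exactly, while the statistician has $D$ free parameters to estimate. Solving $D^{3/2}/\varkappa=\varrho$ gives $D=(\varrho\varkappa)^{2/3}$.

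\paragraph{The remainder must depend on the signal}
One might hope to delete Assumption A and keep the remainder $\sigma\sqrt{\varrho\ln(n/\alpha)}$. Theorem~\ref{th:opt} with $s=N$, $\varkappa=0$ and $\varrho=1$ shows that no estimator can do so: the remainder is then of order $\sigma\sqrt N$. More generally, let $\varrho\le s\le N$. The class $\{x:d(x,\varrho)\le s\}$ contains every $s$-dimensional shift-invariant subspace. By Theorems~\ref{th:con} and~\ref{th:opt}, the optimal squared remainder on this class is of order $s+L(\varrho)+\ln(1/\alpha)$. In this sense Theorem~\ref{th:con} is also sharp in terms of the effective dimension.

\paragraph{Other noise distributions}
The proofs of Theorems~\ref{th:con}, \ref{th:pen} and~\ref{th:agg} use only the bound
\begin{equation}\label{eq:subg}
\E\exp\big(\re\langle v,\zeta_{-n}^n\rangle\big)\le\exp\big(\|v\|_2^2/2\big),\qquad v\in\C^{2n+1},
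\end{equation}
where $\langle a,b\rangle=a^Hb$. After rescaling $\sigma$, they therefore cover independent bounded centered noise, and centered Gaussian noise with an unknown covariance of bounded spectral norm.

\section{Conclusion}
We have found the order of the optimal remainder in the oracle inequality of \cite{OHJN16}. The constrained recovery attains it throughout the range \eqref{eq:range}, and so does an estimator that knows only the noise level. We have not optimized the constants, and we have treated only the $\ell_2$-loss with filter and window of equal length.

\appendix

\section{Preliminaries}\label{app:prelim}
In all proofs we rescale so that $\sigma=1$. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_*$ the nuclear norm. We write $\Pi_W$ for the orthogonal projector on a subspace $W$.

\paragraph{Convolution matrices}
We identify a filter $\varphi$ with its spectrum $f\in\C^N$, where $f_k=\varphi(\omega^k)$. Then $\varrho(\varphi)=\|f\|_1$ and $\varphi_\tau=N^{-1}\sum_kf_k\omega^{-k\tau}$. With $F=N^{-1/2}(\omega^{k\tau})_{k,\tau}$, which is unitary,
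\[
[\varphi*y]_0^n=A(y)f=M(\varphi)y_{-n}^n,\qquad A(y)=N^{-1/2}T(y)F^{-1},\qquad M(\varphi)=(\varphi_{t-\tau})_{0\le t\le n,\ |\tau|\le n}.
\]
The matrix $A(y)$ is linear in $y$, and its singular values are the $\mu_j(y)$. We denote its columns by $a_k(y)$. We shall use Ky Fan's inequality: the squared norms of any $j$ columns of a matrix add up to at most the sum of its $j$ largest squared singular values.

\paragraph{Effective dimension}
It is immediate from \eqref{eq:adm} that every integer $k\ge d(x,\varrho)$ is admissible, that $d(x,\cdot)$ is nondecreasing, and that $d(x,2\varrho)\le2d(x,\varrho)$. Hence $R(x,\cdot)$ is nondecreasing and
\begin{equation}\label{eq:doubling}
R(x,2\varrho)\le2R(x,\varrho).
\end{equation}
Moreover,
\begin{equation}\label{eq:subadd}
d(u\pm v,\varrho)\le2\max\{d(u,\varrho),d(v,\varrho)\}.
\end{equation}
Indeed, let $k$ be admissible for both $u$ and $v$, let $j>2k$, and put $i=\lceil j/2\rceil>k$. Weyl's inequality gives $\mu_j(u\pm v)\le\mu_i(u)+\mu_i(v)$, and $j/(2k)\le i/k$. So $\varrho^2\mu_j^2(u\pm v)\ln(ej/(2k))\le4k^2$.

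\begin{proof}[Proof of Lemma~\ref{lem:dA}]
The columns of $T(x)$ are $[\Delta^\tau x]_0^n$, $0\le\tau\le n$. Thus $T(x^\cS)$ has rank at most $s$, and $T(\varepsilon)$ has squared Frobenius norm at most $N\varkappa^2$. By the Eckart--Young theorem, $\sum_{i>s}\mu_i^2(x)\le\varkappa^2$, so $\mu_j^2(x)\le2\varkappa^2/j$ for $j>2s$. Let $k=\max\{2s,\lceil(2\varrho^2\varkappa^2)^{1/3}\rceil\}$. Since $\ln(et)\le t$, for $j>k$ we get $\varrho^2\mu_j^2(x)\ln(ej/k)\le2\varrho^2\varkappa^2/k\le k^2$.
\end{proof}

\paragraph{Deviation bounds}
The first bound is proved by Gaussian linearization, as in \cite{HKZ12}.

\begin{lemma}\label{lem:quad}
Let $\xi=\zeta_{-n}^n$ satisfy \eqref{eq:subg}, and let $G$ be a fixed square matrix with $\|G\|\le1$. Then, for $u\ge0$,
\[
\Prob\big\{|\xi^HG\xi|>4(\|G\|_*+u)\big\}\le e^{-u}.
\]
\end{lemma}
\begin{proof}
Let $G=\sum_i\lambda_ip_iq_i^H$ be a singular value decomposition, and put $G'=\frac12\sum_i\lambda_i(p_ip_i^H+q_iq_i^H)$. Then $|\xi^HG\xi|\le\xi^HG'\xi$, $0\preceq G'\preceq I$ and $\Tr G'=\|G\|_*$. Let $B=(G'/2)^{1/2}$, and let $g$ be independent of $\xi$, with independent $\mathcal N(0,1)$ real and imaginary parts. Then
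\[
\E e^{\xi^HG'\xi/4}=\E e^{\re\langle Bg,\xi\rangle}\le\E e^{\|Bg\|_2^2/2}=\det(I-G'/2)^{-1}\le e^{\Tr G'}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\gamma\ge0$. With probability at least $1-e^{-\gamma}$,
\begin{equation}\label{eq:noise}
\sum_{i\le j}\mu_i^2(\zeta)\le32\big(L(j)+\gamma\big)\qquad\text{for all integers }j\ge1.
\end{equation}
On this event, for all $\varrho\ge1$,
\begin{equation}\label{eq:compare}
R(y,\varrho)\le19R(x,\varrho)+2\gamma,\qquad R(x,\varrho)\le19R(y,\varrho)+2\gamma.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:noise} for $j\le N$. The matrix $T(\zeta)$ is a submatrix of the circulant matrix of size $2N-1$ generated by $\zeta_{-n}^n$. The singular values of this circulant are $\sqrt{2N-1}\,|\eta_i|$, where $\eta$ is the unitary Fourier transform of $\zeta_{-n}^n$. Hence
\[
\sum_{i\le j}\mu_i^2(\zeta)\le2\max_{|I|=j}\sum_{i\in I}|\eta_i|^2.
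\]
There are at most $(2eN/j)^j\le e^{L(j)+j}$ sets $I$ of size $j$. For each of them apply Lemma~\ref{lem:quad} to the corresponding projector, with $u=L(j)+2j+\gamma$. The total failure probability is at most $\sum_{j\ge1}e^{-j-\gamma}\le e^{-\gamma}$. The resulting bound is $8(L(j)+3j+\gamma)\le32(L(j)+\gamma)$.

We claim that \eqref{eq:noise} implies $d(\zeta,\varrho)\le9L(\varrho)+\gamma$. This is clear if $\varrho>N$. Otherwise let $k=\lceil8L(\varrho)+\gamma\rceil\ge\varrho$ and $k<j\le N$. By \eqref{eq:noise}, $\mu_j^2(\zeta)\le32(\ln(eN/j)+\gamma/j)$. Also,
\[
\ln(eN/j)\ln(ej/k)\le\tfrac14\ln^2(e^2N/k)\le\ln^2(eN/\varrho),\qquad(\gamma/j)\ln(ej/k)\le\gamma/k\le1.
\]
So $\varrho^2\mu_j^2(\zeta)\ln(ej/k)\le32(L(\varrho)^2+\varrho^2)\le k^2$, which proves the claim. Now \eqref{eq:compare} follows from \eqref{eq:subadd}, applied to $y=x+\zeta$ and to $x=y-\zeta$.
\end{proof}

\section{Proofs for Sections~\ref{sec:con} and~\ref{sec:pen}}\label{app:upper}
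\subsection{Proof idea}
All three theorems follow from a uniform bound on $Z([\varphi*y]_0^n)$, where
\[
Z(v)=2\re\langle\zeta_0^n,v\rangle-\tfrac12\|v\|_2^2,\qquad v\in\C^N.
\]
For every subspace $W\subset\C^N$ we have
\begin{equation}\label{eq:Z}
Z(v)=Z(\Pi_Wv)+Z(v-\Pi_Wv),\qquad Z(\Pi_Wv)\le2\|\Pi_W\zeta_0^n\|_2^2.
\end{equation}

As in \cite{OHJN16}, and in \cite{DHL17} for the Lasso, we first project out a subspace that carries the large part of the design. On its complement, \cite{OHJN16} bounds the cross term linearly in the filter. We keep the negative quadratic term and use it together with Maurey's randomization \cite{Pi81}; see \cite{B19} for this argument with a fixed design. Our mesh varies with the rank of the column norm, in the spirit of the entropy bounds of \cite{BP90}. This is why no logarithm multiplies $(\varrho\varkappa)^{2/3}$.

The remaining difficulty is that the design $A(y)$ contains the noise. We show that for each filter this dependence is harmless, once a further subspace of dimension $O(L(\varrho))$ has been removed.

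\subsection{Splitting a convolution matrix}
\begin{lemma}\label{lem:split}
For every filter $\varphi$ one can write $M(\varphi)=M'+M''$ with
\[
\|M''\|\le1,\qquad\rank M'+\|M''\|_*\le90L(\varrho(\varphi)).
\]
\end{lemma}
\begin{proof}
We may assume that $\varrho=\varrho(\varphi)>0$.

$1^o$. We first show that
\begin{equation}\label{eq:kolm}
\frac1{2\pi}\int_0^{2\pi}\min\{1,|\varphi(e^{\imath\theta})|\}\,d\theta\le\frac{16eL(\varrho)}N.
\end{equation}
This is trivial for $\varrho>N$, so let $\varrho\le N$. We use the classical argument for Kolmogorov's inequality \cite{Du70}. For $|z|<1$,
\[
\varphi(z)=\frac{1-z^N}N\,G(z),\qquad G(z)=\sum_k\frac{f_k}{1-\omega^{-k}z}.
\]
Let $0<p<1$, and suppose first that $f$ has nonnegative entries. Then $\re G>0$ in the unit disc. So $G^p$ is analytic there, and $\re G^p\ge\cos(p\pi/2)|G|^p\ge(1-p)|G|^p$. Hence the mean of $|G|^p$ over any circle $|z|=t<1$ is at most $G(0)^p/(1-p)=\|f\|_1^p/(1-p)$. Letting $t\to1$, we see that the mean of $|\varphi|^p$ over the unit circle is at most $(2\|f\|_1/N)^p/(1-p)$.

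A general $f$ is a combination, with coefficients $\pm1,\pm\imath$, of four nonnegative vectors of $\ell_1$-norm at most $\varrho$. Since $|\cdot|^p$ is subadditive, the mean of $|\varphi|^p$ is at most $8(\varrho/N)^p/(1-p)$. Choose $1-p=1/\ln(e^2N/\varrho)$, so that $(\varrho/N)^p\le e\varrho/N$. As $\min\{1,|\varphi|\}\le|\varphi|^p$, we obtain \eqref{eq:kolm}.

$2^o$. Let $q=2N-1$ and $z_j=e^{\imath(\theta+2\pi j/q)}$, $0\le j<q$. By \eqref{eq:kolm} and averaging, there is a $\theta$ for which
\[
\sum_j\min\{1,|\varphi(z_j)|\}\le32eL(\varrho)\le90L(\varrho).
\]
For $0\le t\le n$ and $|\tau|\le n$, the index $t-\tau$ differs from every point of $\{0,\dots,n\}$ by less than $q$. Therefore $\varphi_{t-\tau}=q^{-1}\sum_jz_j^{-t}\varphi(z_j)z_j^\tau$. In other words, $M(\varphi)=U\operatorname{diag}(\varphi(z_j))V$, where $U=q^{-1/2}(z_j^{-t})_{t,j}$ and $V=q^{-1/2}(z_j^\tau)_{j,\tau}$ have orthonormal rows. Let $M'$ collect the diagonal entries of modulus greater than $1$, and $M''$ the others.
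\end{proof}

\subsection{The cross term}
\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ with the following property. Let $x\in\C(\Z)$, $0<\alpha\le 1$ and $\gamma=\ln(4/\alpha)$. With probability at least $1-\alpha$, the bound \eqref{eq:noise} holds, $\|\zeta\|_{n,2}^2\le4(N+\gamma)$, and
\begin{equation}\label{eq:key}
Z(A(y)f)\le C_0\big(R(x,\varrho)+\gamma\big)\qquad\text{for all }\varrho\ge1\text{ and all }f\text{ with }\|f\|_1\le\varrho.
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:quad} and~\ref{lem:noise}, the first two assertions fail with total probability at most $2e^{-\gamma}$. We discard this event. In steps $1^o$--$4^o$ we fix a power of two $\varrho\in[1,N]$ and put
\[
K=\max\{d(x,\varrho),\lceil L(\varrho)\rceil\}.
\]
Then $K$ is admissible for $(x,\varrho)$, and $\varrho\le L(\varrho)\le K\le\min\{N,R(x,\varrho)\}$.

\medskip\noindent$1^o$. \emph{Projection.}
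Let $\Pi$ project on $K$ leading left singular vectors of $A(x)$, and let $P=I-\Pi$. By \eqref{eq:Z} and Lemma~\ref{lem:quad}, with probability at least $1-e^{-\gamma-\varrho}$,
\begin{equation}\label{eq:top}
Z(\Pi v)\le8(2K+\gamma)\qquad\text{for all }v\in\C^N.
\end{equation}
Relabel the columns by $k=1,\dots,N$ so that the deterministic numbers $b_k=\|Pa_k(x)\|_2$ are nonincreasing. Put $\ell_k=1+\ln(1+k/K)$. The singular values of $PA(x)$ are $\mu_{K+i}(x)$, $i\ge1$, and admissibility says that $\mu_{K+i}^2(x)\le K^2/(\varrho^2\ell_i)$. For $i\le k$ we have $\ell_k/\ell_i\le1+\ln(k/i)$, and $\sum_{i\le k}(1+\ln(k/i))\le2k$. Ky Fan's inequality thus gives
\begin{equation}\label{eq:bk}
b_k^2\le\frac1k\sum_{i\le k}\mu_{K+i}^2(x)\le\frac{2K^2}{\varrho^2\ell_k}.
\end{equation}

\medskip\noindent$2^o$. \emph{A single filter.}
Fix any $f\in\C^N$, let $\varphi$ be its filter, and split $M(\varphi)=M'+M''$ by Lemma~\ref{lem:split}. Then $A(y)f=A(x)f+M'\zeta_{-n}^n+M''\zeta_{-n}^n$. Let $W$ be spanned by $A(x)f$ and the ranges of $\Pi$ and $M'$. This subspace is deterministic, $\dim W\le K+1+\rank M'$, and
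\[
(I-\Pi_W)PA(y)f=(I-\Pi_W)M''\zeta_{-n}^n.
\]
By \eqref{eq:Z},
\[
Z(PA(y)f)\le2\|\Pi_W\zeta_0^n\|_2^2+2\big|\langle\zeta_0^n,(I-\Pi_W)M''\zeta_{-n}^n\rangle\big|.
\]
The right-hand side involves two quadratic forms in $\zeta_{-n}^n$. Their matrices have spectral norms at most $1$ and nuclear norms at most $\dim W$ and $\|M''\|_*$. By Lemma~\ref{lem:quad}, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:single}
Z(PA(y)f)\le8\big(K+1+90L(\|f\|_1)\big)+16u.
\end{equation}

\medskip\noindent$3^o$. \emph{A lattice of filters.}
Put $h_k=\varrho\ell_k/K$. Since $\ell_k\le1+\ln(2N/\varrho)\le2\ln(eN/\varrho)$, we have $h_k\le2$. Define
\[
\Lambda=\{f:\ f_k\in h_k(\Z+\imath\Z)\text{ for all }k\},\qquad\chi(f)=\frac{2K}\varrho\sum_k\big(|\re f_k|+|\im f_k|\big).
\]
With $t_k=e^{-2\ell_k}=e^{-2}(1+k/K)^{-2}$,
\[
\sum_{f\in\Lambda}e^{-\chi(f)}=\prod_k\Big(\frac{1+t_k}{1-t_k}\Big)^2\le\exp\Big(6\sum_kt_k\Big)\le\exp(6e^{-2}K)\le e^K.
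\]
Apply \eqref{eq:single} to every $f\in\Lambda$, with $u=\chi(f)+K+\gamma+\varrho$. Note that $L(\|f\|_1)\le L(\varrho)\max\{1,\|f\|_1/\varrho\}\le K+\chi(f)$. Hence, with probability at least $1-2e^{-\gamma-\varrho}$,
\begin{equation}\label{eq:lattice}
Z(PA(y)f)\le C\big(K+\chi(f)+\gamma\big)\qquad\text{for all }f\in\Lambda.
\end{equation}

\medskip\noindent$4^o$. \emph{Rounding.}
Fix a noise realization satisfying \eqref{eq:noise}, \eqref{eq:top} and \eqref{eq:lattice}, and let $\|f\|_1\le\varrho$. Round the real and imaginary parts of each $f_k$ at random to an adjacent multiple of $h_k$, independently and without bias. Call the result $\tilde f\in\Lambda$, and write $\tilde\E$ for the expectation over the rounding. Rounding never reverses a sign, so $\tilde\E\chi(\tilde f)=\chi(f)\le3K$.

Rounding a real number $a$ with mesh $h$ has variance at most $\min\{h|a|,h^2/4\}$. So the variances $v_k=\tilde\E|\tilde f_k-f_k|^2$ satisfy
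\[
v_k\le2h_k|f_k|,\qquad v_k\le2,\qquad\sum_kv_k\le4\varrho.
\]
By independence and \eqref{eq:lattice},
\[
Z(PA(y)f)=\tilde\E Z(PA(y)\tilde f)+\frac12\sum_kv_k\|Pa_k(y)\|_2^2\le C(K+\gamma)+\sum_kv_kb_k^2+\sum_kv_k\|a_k(\zeta)\|_2^2.
\]
By \eqref{eq:bk}, $\sum_kv_kb_k^2\le4K\|f\|_1/\varrho\le4K$. The weights $v_k/2$ lie in $[0,1]$ and add up to at most the integer $2\varrho$. Hence Ky Fan's inequality and \eqref{eq:noise} give
\[
\sum_kv_k\|a_k(\zeta)\|_2^2\le2\sum_{i\le2\varrho}\mu_i^2(\zeta)\le64(2K+\gamma).
\]
Adding \eqref{eq:top}, we obtain $Z(A(y)f)\le C(K+\gamma)$.

\medskip\noindent$5^o$. \emph{All norms at once.}
Take the union over the powers of two in $[1,N]$. The total failure probability is at most $2e^{-\gamma}+3e^{-\gamma}\sum_{j\ge0}e^{-2^j}\le4e^{-\gamma}=\alpha$. Given any $\varrho\ge1$, let $\varrho'$ be the power of two in $[\varrho,2\varrho)$. If $\varrho'\le N$, use the bound for $\varrho'$ and \eqref{eq:doubling}. Otherwise $L(\varrho)\ge N/2$, and it suffices to note that $Z\le2\|\zeta\|_{n,2}^2\le8(N+\gamma)$.
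\end{proof}

\subsection{Proofs of Theorems~\ref{th:con}, \ref{th:pen} and~\ref{th:agg}}
We work on the event of Proposition~\ref{prop:key}, and identify signals with their restrictions to $\{0,\dots,n\}$ inside $Z$ and $\langle\cdot,\cdot\rangle$. Since $R\ge1$ and $s\ge1$, the difference between $\gamma$ and $\ln(1/\alpha)$ is absorbed in the constants. We use the identity
\begin{equation}\label{eq:basic}
\|x-v\|_{n,2}^2-\|x-v'\|_{n,2}^2=\|y-v\|_{n,2}^2-\|y-v'\|_{n,2}^2+2\re\langle\zeta,v-v'\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:con}]
Let $v=\varphi*y$ with $\varrho(\varphi)\le\bar\varrho$. The estimate $\wh x_\con$ is the projection of $y$ on a convex set containing $v$. So $\|y-\wh x_\con\|_{n,2}^2+\|\wh x_\con-v\|_{n,2}^2\le\|y-v\|_{n,2}^2$. As $\varrho(\wh\varphi-\varphi)\le2\bar\varrho$, relations \eqref{eq:basic}, \eqref{eq:key} and \eqref{eq:doubling} give
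\[
\|x-\wh x_\con\|_{n,2}^2-\|x-v\|_{n,2}^2\le Z\big((\wh\varphi-\varphi)*y\big)\le C_0\big(2R(x,\bar\varrho)+\gamma\big).
\]
This holds for all $\bar\varrho\ge1$ and all feasible $\varphi$ on the same event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pen}]
Let $v=\varphi*y$. Since the penalty is convex, optimality of $\wh\varphi$ gives
\[
\|y-\wh x_\pen\|_{n,2}^2+\lambda\varrho(\wh\varphi)+\|\wh x_\pen-v\|_{n,2}^2\le\|y-v\|_{n,2}^2+\lambda\varrho(\varphi).
\]
Put $r=1+\varrho(\varphi)+\varrho(\wh\varphi)$. By \eqref{eq:basic}, \eqref{eq:key} and Lemma~\ref{lem:dA},
\[
\|x-\wh x_\pen\|_{n,2}^2-\|x-v\|_{n,2}^2\le\lambda\big(\varrho(\varphi)-\varrho(\wh\varphi)\big)+C_0\big(2s+2(r\varkappa)^{2/3}+r\ln(eN)+\gamma\big).
\]
Use $(r\varkappa)^{2/3}\le tr+\varkappa^2/t^2$ with $t=\lambda/(4C_0)$. If $\lambda\ge2C_0\ln(eN)$, the last term is at most $\lambda r+C(s+\varkappa^2/\lambda^2+\gamma)$, and $\varrho(\wh\varphi)$ cancels.
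\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:agg}]
Take $\nu=38C_0$. We begin with the standard inequality for $Q$-aggregation \cite{DRZ12,B18}. All terms of \eqref{eq:Q} but the first are linear in $\theta$. So for every $j$,
\[
Q(\wh\theta)+\tfrac12\|\wh x_j-\wh x_\agg\|_{n,2}^2\le\|y-\wh x_j\|_{n,2}^2+p_j.
\]
Apply the identity $\sum_i\wh\theta_i\|v-\wh x_i\|_{n,2}^2=\|v-\wh x_\agg\|_{n,2}^2+\sum_i\wh\theta_i\|\wh x_i-\wh x_\agg\|_{n,2}^2$ with $v=y$ and with $v=\wh x_j$. The left-hand side becomes $\|y-\wh x_\agg\|_{n,2}^2+\sum_i\wh\theta_i\big(\frac12\|\wh x_i-\wh x_j\|_{n,2}^2+p_i\big)$. By \eqref{eq:basic},
\[
\|x-\wh x_\agg\|_{n,2}^2\le\|x-\wh x_j\|_{n,2}^2+p_j+\sum_i\wh\theta_i\big[Z(\wh x_i-\wh x_j)-p_i\big].
\]
By \eqref{eq:key}, \eqref{eq:doubling} and \eqref{eq:compare},
\[
Z(\wh x_i-\wh x_j)\le C_0\big(2R(x,2^i)+2R(x,2^j)+\gamma\big)\le p_i+2C_0R(x,2^j)+5C_0\gamma.
\]
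Bounding $p_j$ by \eqref{eq:compare} as well, we get
\[
\|x-\wh x_\agg\|_{n,2}^2\le\|x-\wh x_j\|_{n,2}^2+C\big(R(x,2^j)+\gamma\big),\qquad0\le j\le J.
\]
If $\varrho\le2^J$, choose $2^j\in[\varrho,2\varrho)$ and apply the bound of Theorem~\ref{th:con} to $\wh x_j$. If $\varrho>2^J$, choose $j=J$. The identity filter is then feasible, so $\|x-\wh x_J\|_{n,2}^2=\|\zeta\|_{n,2}^2\le4(N+\gamma)=4(L(\varrho)+\gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{th:opt}}\label{app:lower}
Put $a=s+(\varrho\varkappa)^{2/3}+L(\varrho)$ and $b=L(s)+\varkappa^2$.

For the lower bound, fix an estimator $\wh x$ and a number $r\ge0$ satisfying \eqref{eq:valid}. Assumption A holds if $x$ is a combination of at most $s$ harmonic oscillations, since their span can be enlarged to dimension $s$ by adding others. It also holds, with $x^\cS=0$, if $\|x_{-n}^n\|_2\le\varkappa$. The Cauchy--Schwarz inequality, applied to the likelihood ratio, shows that every event $E$ satisfies
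\begin{equation}\label{eq:cm}
\Prob_x(E)^2\le\Prob_0(E)\exp\big(\|x_{-n}^n\|_2^2\big).
\end{equation}

\subsection{Constant signals}\label{sub:const}
We show that $r^2\ge c\ln(1/\alpha)$. Taking $x=0$ and $\varphi^o=0$ in \eqref{eq:valid}, we see that the event $E=\{\|\wh x\|_{n,2}>r\}$ has $\Prob_0(E)\le\alpha$. Now let $x_t\equiv\theta/\sqrt N$ with $\theta>0$. By \eqref{eq:cm}, $\Prob_x(E)\le\sqrt\alpha\,e^{\theta^2}$. Outside $E$ we have $\|x-\wh x\|_{n,2}\ge\theta-r$. Let $\phi$ be the moving average and $\eta=[\phi*\zeta]_0^n$. Then $\phi*x=x$ and $\E\|\eta\|_2^2=2$, so $\Prob\{\|\eta\|_2>10\}\le0.02$.

First take $\theta=0.1$ and $\varphi^o=\epsilon\phi$ with $\epsilon=10^{-4}$. With probability at least $0.48$, both $\re\langle x_0^n,\eta\rangle\ge0$ and $\|\eta\|_2\le10$. In that case
\[
\|x-\varphi^o*y\|_{n,2}^2\le(1-\epsilon)^2\theta^2+100\epsilon^2=\theta^2(1-\epsilon+\epsilon^2).
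\]
Since $\Prob_x(E)+\alpha\le0.32+0.1<0.48$, we get $\theta-r\le\theta\sqrt{1-\epsilon+\epsilon^2}+r$. Therefore
\begin{equation}\label{eq:const}
r\ge c.
\end{equation}
Consequently, any bound $r\ge c\sqrt B-C$ implies $r^2\ge cB$ with a smaller $c$.

Next take $\theta^2=\frac14\ln(1/\alpha)$ and $\varphi^o=\phi$. Now $\Prob_x(E)\le\alpha^{1/4}\le0.57$, and $0.57+0.02+\alpha<1$. So $\theta-r\le10+r$, which proves the claim.

\subsection{Signals with a sparse spectrum}\label{sub:sparse}
We show that $r^2\ge c\min\{L(\varrho),b\}$. Let $C_1$ be a large absolute constant. Suppose that an integer $k$ satisfies
\begin{equation}\label{eq:kcond}
1\le k\le\min\{\varrho,N/C_1\},\qquad\text{and}\qquad k\le s\ \text{ or }\ L(k)\le\varkappa^2.
\end{equation}
For $N\ge4k$ there is a family of at least $(N/k)^{k/5}$ subsets of $\{0,\dots,n\}$, each of size $k$, whose pairwise symmetric differences have size at least $k/2$ \cite[Lemma 4.10]{Ma07}. For $I$ in this family, let
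\[
x^I_t=\frac\theta{\sqrt N}\sum_{j\in I}\omega^{jt},\qquad\varphi^I_\tau=\frac1N\sum_{j\in I}\omega^{j\tau}\quad(0\le\tau\le n),\qquad\theta^2=\frac{\ln(N/k)}{20}.
\]
The squared norm of $x^I$ on $[-n,n]$ is at most $2\theta^2k\le L(k)$, so Assumption A holds. Moreover, $\varrho(\varphi^I)=k$, $\varphi^I*x^I=x^I$ and $\E\|\varphi^I*\zeta\|_{n,2}^2=2k$. Thus the loss of $\varphi^I$ is at most $\sqrt{20k}$ with probability at least $0.9$.

The events $E_I=\{\|\wh x-x^I\|_{n,2}<\theta\sqrt{k/8}\}$ are disjoint, so one of them has $\Prob_0(E_I)\le(N/k)^{-k/5}$. By \eqref{eq:cm}, $\Prob_{x^I}(E_I)^2\le(N/k)^{-k/10}\le1/4$. Since $0.5+0.1+\alpha<1$, we get $r\ge\theta\sqrt{k/8}-\sqrt{20k}$. For $C_1$ large, this gives $r^2\ge cL(k)$.

It remains to choose $k$. Let $B=\min\{L(\varrho),\max\{L(s),\varkappa^2\}\}$. Then $L(1)\le B\le N$ and $B\ge\frac12\min\{L(\varrho),b\}$. If $N<C_1$, use \eqref{eq:const}. Otherwise let $k_*$ be the largest integer in $[1,N]$ with $L(k_*)\le B$, so that $B\le2L(k_*)$. Then $k=\min\{k_*,\lfloor N/C_1\rfloor\}$ satisfies \eqref{eq:kcond}, and $k\ge k_*/(2C_1)$. Hence $L(k)\ge B/(4C_1)$.

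\subsection{A pulse and its echoes}
The terms $s$ and $(\varrho\varkappa)^{2/3}$ come from a single construction.

\begin{lemma}\label{lem:echo}
Let $D$ be an integer with $24\le D\le N/20$, and let $1\le\beta\le\min\{\varrho,D/24\}$. If $40D\le s$ or $73D^{3/2}/\beta\le\varkappa$, then $r\ge\sqrt D/24-6$.
\end{lemma}
\begin{proof}
Put $m=\lfloor N/2\rfloor\ge N/3$, $q=20D$ and $H=30D\sqrt N/\beta$. We write $\|\cdot\|_\circ$ for the $\ell_2$-norm on $(-2N,2N]$.

\medskip\noindent$1^o$. \emph{The pulse.}
Let $g$ be the Fej\'er kernel of period $4N$,
\[
g_t=\frac1{4N}\sum_{|j|<q}\Big(1-\frac{|j|}q\Big)e^{2\pi\imath jt/(4N)}=\frac1{4Nq}\,\frac{\sin^2(\pi qt/(4N))}{\sin^2(\pi t/(4N))},
\]
and let $u_t=Hg_{t+m}$. For $0\le t\le n$ we have $N/3\le t+m\le3N/2$. As $\sin(\pi/12)\ge1/4$, this gives $0\le g_{t+m}\le4/(Nq)$. Parseval's identity gives $\|g\|_\circ^2\le q/(4N)$. Hence
\begin{equation}\label{eq:pulse}
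\|u\|_{n,2}\le6/\beta\le6,\qquad\|u\|_\circ\le68D^{3/2}/\beta.
\end{equation}

\medskip\noindent$2^o$. \emph{The echoes.}
For $\xi\in\C^D$, let $v_t=\sqrt{2/m}\sum_{i=1}^D\xi_i\sin(\pi it/m)$ for $0\le t\le m$, and $v_t=0$ otherwise. These normalized sines are orthonormal eigenvectors of the second difference with zero boundary values. Thus $\|v\|_2=\|\xi\|_2$ and
\[
\|v-\Delta v\|_2^2=\sum_i4\sin^2\Big(\frac{\pi i}{2m}\Big)|\xi_i|^2\le(10D/N)^2\|\xi\|_2^2.
\]
For $p\in\{N,4N\}$ and $-p/2<j\le p/2$, let $v_j^{(p)}=p^{-1/2}\sum_tv_te^{-2\pi\imath jt/p}$. Since $|1-e^{2\pi\imath j/p}|\ge4|j|/p$, Parseval's identity gives
\begin{equation}\label{eq:sobolev}
\sum_j|v_j^{(p)}|^2=\|\xi\|_2^2,\qquad\sum_jj^2|v_j^{(p)}|^2\le\Big(\frac{10Dp}{4N}\Big)^2\|\xi\|_2^2.
\end{equation}
Let $w=v*g$. This sequence is $4N$-periodic, with unitary Fourier coefficients $(1-|j|/q)_+\,v_j^{(4N)}$. By \eqref{eq:sobolev}, $\|w-v\|_\circ\le10D\|\xi\|_2/q=\|\xi\|_2/2$. Since $v$ is supported in $[0,n]$,
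\begin{equation}\label{eq:frame}
\tfrac12\|\xi\|_2\le\|w\|_{n,2}\le\|w\|_\circ\le\|\xi\|_2.
\end{equation}

\medskip\noindent$3^o$. \emph{The signal and the oracle.}
Define
\[
x=u+w,\qquad\varphi^o=H^{-1}\Delta^mv.
\]
Then $\varphi^o$ is supported in $[m+1,2m-1]\subset[0,n]$, and $\varphi^o*u=w$. By the Cauchy--Schwarz inequality with weights $1+j^2/D^2$, and by \eqref{eq:sobolev},
\[
\varrho(\varphi^o)=\frac{\sqrt N}H\sum_j|v_j^{(N)}|\le\frac{\sqrt N}H\sqrt{7.25\,(1+\pi D)}\,\|\xi\|_2\le\frac{6\sqrt{ND}}H\|\xi\|_2=\frac{\beta\|\xi\|_2}{5\sqrt D}.
\]
Suppose that $\|\xi\|_2\le5\sqrt D$. Then $\varrho(\varphi^o)\le\varrho$. The signal $x$ is a combination of $2q-1<40D$ harmonic oscillations, and $\|x\|_\circ\le73D^{3/2}/\beta$ by \eqref{eq:pulse} and \eqref{eq:frame}. Under either hypothesis of the lemma, \eqref{eq:valid} therefore applies to the pair $(x,\varphi^o)$.

From now on let $\xi$ be random and independent of $\zeta$, with independent $\mathcal N(0,1)$ real and imaginary parts. Then $\Prob\{\|\xi\|_2>5\sqrt D\}\le0.08$. Conditioning on $\xi$, we obtain
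\begin{equation}\label{eq:bayes}
\Prob\big\{\|x-\wh x\|_{n,2}\le\|x-\varphi^o*y\|_{n,2}+r\big\}\ge0.82.
\end{equation}

\medskip\noindent$4^o$. \emph{The loss of the oracle.}
We have $x-\varphi^o*y=u-\varphi^o*(w+\zeta)$. The map $\xi\mapsto v^{(4N)}$ is an isometry. So each $v_j^{(4N)}$ is a linear form in $\xi$, of some norm $\kappa_j\le1$, and $\sum_j\kappa_j^2=D$. Since $\E|v_j^{(4N)}|^4=8\kappa_j^4$,
\[
\E\|\varphi^o*w\|_\circ^2\le\frac{4N}{H^2}\sum_j\E|v_j^{(4N)}|^4\le\frac{32ND}{H^2},\qquad\E\|\varphi^o*\zeta\|_{n,2}^2=2N\,\E\|\varphi^o\|_2^2=\frac{4ND}{H^2}.
\]
The cross term has mean zero, so $\E\|\varphi^o*(w+\zeta)\|_{n,2}^2\le36ND/H^2=\beta^2/(25D)$. By Markov's inequality, \eqref{eq:pulse} and $\beta\le D/24$,
\begin{equation}\label{eq:oracleloss}
\Prob\big\{\|x-\varphi^o*y\|_{n,2}\le6+\sqrt D/24\big\}\ge0.96.
\end{equation}

\medskip\noindent$5^o$. \emph{The loss of the estimator.}
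The observation is $u_{-n}^n+B\xi+\zeta_{-n}^n$, where the matrix $B$ has $\|B\|\le1$ by \eqref{eq:frame}. Given the observation, $\xi$ is Gaussian, with density at most $(2\pi)^{-D}\det(I+B^HB)\le\pi^{-D}$. By the lower bound in \eqref{eq:frame}, the set of $\xi$ with $\|u+w-\wh x\|_{n,2}<\sqrt D/12$ lies in a ball of radius $\sqrt D/6$, centered at the least-squares solution. This ball has volume $\pi^D(D/36)^D/D!\le(\pi e/36)^D$. Therefore
\begin{equation}\label{eq:estloss}
\Prob\big\{\|x-\wh x\|_{n,2}\ge\sqrt D/12\big\}\ge1-(e/36)^D\ge0.9.
\end{equation}
The events in \eqref{eq:bayes}, \eqref{eq:oracleloss} and \eqref{eq:estloss} have a common point. Hence $\sqrt D/12\le6+\sqrt D/24+r$.
\end{proof}

\subsection{Completion of the lower bound}
We apply Lemma~\ref{lem:echo} twice; whenever the chosen $D$ is less than $24$, we use \eqref{eq:const} instead. The choice $D=\lfloor s/40\rfloor$, $\beta=1$ gives $r^2\ge cs$. Next, let
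\[
B=\min\{N,\varkappa^2,(\varrho\varkappa)^{2/3}\},\qquad D=\lfloor B/1752^2\rfloor,\qquad\beta=\min\{\varrho,D/24\}.
\]
Then $73D^{3/2}/\beta=\max\{73D^{3/2}/\varrho,\ 1752\sqrt D\}\le\varkappa$, and so $r^2\ge cB$.

Finally,
\[
\min\{N,a,b\}\le s+\min\{L(\varrho),b\}+\min\{N,b,(\varrho\varkappa)^{2/3}\}.
\]
If $\varkappa^2\ge\varrho$, then $(\varrho\varkappa)^{2/3}\le\varkappa^2$, and the last term is at most $B$. If $\varkappa^2<\varrho$, then $(\varrho\varkappa)^{2/3}\le\varrho$, and the last term is at most $\min\{L(\varrho),b\}$. Together with Sections~\ref{sub:const} and~\ref{sub:sparse}, this proves that $r^2\ge c\,(\min\{N,a,b\}+\ln(1/\alpha))$.

\subsection{The upper bound}
By Corollary~\ref{cor:con}, Theorem~\ref{th:agg} and Lemma~\ref{lem:dA}, both $\wh x_\con$ and $\wh x_\agg$ satisfy \eqref{eq:valid} with $r^2=C(\min\{N,a\}+\ln(1/\alpha))$. Suppose that \eqref{eq:range} holds. If $\varrho>N$, then $N\le b$. If $\varrho\le N$, then $(\varrho\varkappa)^{2/3}\le\max\{\varrho,\varkappa^2\}\le b$, so $a\le3b$. In both cases $\min\{N,a\}\le3\min\{N,a,b\}$, which proves the last assertion of the theorem.

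It remains to show that $\Psi^2\le C(b+\ln(1/\alpha))$ in general. If $4s\ge N$, then $N\le4b$ and this is already proved. So let $k=2s<N/2$. Let $X$ be the set of $z\in\C^N$ whose $(k+1)\times(N-k)$ Hankel matrix $(z_{i+j})$ has rank at most $k$. We use two classical facts.
\begin{itemize}
\item The set $X$ is an irreducible algebraic cone of dimension $2k$ and degree $\binom{N-k}k$. It is the cone over a secant variety of the rational normal curve; see \cite{Ei88,CMSV18}.
\item For an irreducible algebraic cone of dimension $p$, its intersection with a ball of radius $t$ centered at any of its points has $2p$-dimensional volume at least $\pi^pt^{2p}/p!$ (Lelong's bound). If the center is the origin, the volume equals this number times the degree; see \cite[Chapter 3]{Ch89}.
\end{itemize}
Let $X_1$ be the intersection of $X$ with the unit ball. Comparing volumes shows that, for $0<\epsilon\le1$, an $\epsilon$-separated subset of $X_1$ has at most $\binom Nk(3/\epsilon)^{4k}$ points. By Dudley's entropy bound and Gaussian concentration \cite[Chapter 3]{Ma07}, with probability at least $1-\alpha$,
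\[
S:=\sup_{z\in X_1}\re\langle\zeta_0^n,z\rangle\le C\int_0^1\sqrt{L(k)+4k\ln(3/\epsilon)}\,d\epsilon+\sqrt{2\ln(1/\alpha)}\le C\sqrt{L(s)+\ln(1/\alpha)}.
\]

Let $Y\subset\C^N$ be the closure of the set of restrictions to $\{0,\dots,n\}$ of the elements of all $s$-dimensional shift-invariant subspaces. Let $\wh x$ be a measurably chosen point of $Y$ nearest to $y_0^n$, and put $\delta=\wh x-[x^\cS]_0^n$. The sum of two such subspaces is shift-invariant of dimension at most $k$, and $X$ is closed. Hence $\delta\in X$. Optimality of $\wh x$ gives
\[
\|\delta\|_2^2\le2\re\langle\varepsilon_0^n+\zeta_0^n,\delta\rangle\le2(\varkappa+S)\|\delta\|_2.
\]
So $\|x-\wh x\|_{n,2}\le3\varkappa+2S$, and \eqref{eq:valid} holds with $r^2=C(b+\ln(1/\alpha))$. \qed

\end{document}
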